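\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\vare}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\srt}{\mathit{sort}}
\newcommand{\topic}[1]{\par\vspace{0.1in}\noindent\textbf{#1}}

\begin{document}

\title{A Greedy Construction of Shallow Cuttings for 3-D Dominance Ranges
in the I/O-Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shallow cuttings underlie many of the best data structures for orthogonal range
searching. At SoCG'26, Nekrich and Rahul showed that a $k$-level shallow cutting
for 3-D dominance ranges on $N$ points can be built in
$O\left(\frac NB\log_{M/B}\frac NB\right)$ I/Os, for memory size $M$ and block
size $B$. Their algorithm implements an earlier staircase-patching construction
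by means of range selection structures and persistent B-trees. In this paper we
give a short, self-contained proof of their theorem that uses none of these
tools. We lay a small grid in every cell of a coarser cutting and choose the new
cells among the grid points greedily. Each chosen cell owns $k^2$ out of $O(Nk)$
pairs of input points, so only $O(N/k)$ cells are chosen. The algorithm is
deterministic and needs only sorting, scanning and a binary search tree. We also
prove the matching lower bound for comparison-based algorithms.
\end{abstract}

\section{Introduction}

A {\em shallow cutting} reduces a range query with a small output to a query on a
small set of points. This has made it a standard component of range searching
structures, in internal as well as external memory~\cite{a08,aal09,ahz10,nr23}.
The contribution of this paper is a simple optimal-cost construction of shallow
cuttings for {\em 3-D dominance ranges} in the {\em I/O-model}.

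\topic{Shallow cuttings for 3-D dominance ranges.}
Let $P$ be a set of $N$ points in 3-D, no two of which have the same $x$-, $y$-
or $z$-coordinate,\footnote{Some general position assumption is necessary: if all
points have the same $x$-coordinate and $N>10k$, then no $k$-level shallow
cutting exists.} and let $1\le k\le N$ be an integer. A point {\em dominates}
another one if it is larger in all three coordinates. A {\em cell} is an orthant
$(-\infty,x]\times(-\infty,y]\times(-\infty,z]$, where $x$, $y$ and $z$ may be
$+\infty$. A set $\cC$ of cells is a {\em $k$-level shallow cutting} of $P$ if
\begin{enumerate}
\item $|\cC|=O(N/k)$,
\item no cell of $\cC$ contains more than $10k$ points of $P$, and
\item the cells of $\cC$ cover every point of space that dominates at most $k$
points of $P$.
\end{enumerate}
The points of $P$ in a cell form its {\em conflict list}.

\topic{I/O-model of computation.}
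In the model of Aggarwal and Vitter~\cite{av88}, computation takes place in a
memory of $M$ words and costs nothing. We pay one I/O for moving a block of $B$
words between the memory and the disk. We assume that $N\ge B$ and that the memory
holds at least a few blocks; no tall-cache assumption is made. Sorting takes
$O(\srt(N))$ I/Os, where $\srt(N)=\frac NB\log_{M/B}\frac NB$ and, as usual, a
logarithm smaller than $1$ is read as $1$.

\subsection{Our results}
We give a new proof of the main theorem of Nekrich and Rahul~\cite{nr26}.

\begin{theorem}\label{thm:main}
For every $1\le k\le N$, a $k$-level shallow cutting for 3-D dominance ranges on
$N$ points, together with all its conflict lists, can be constructed
deterministically in $O\left(\frac NB\log_{M/B}\frac NB\right)$ I/Os. This cost
is optimal in the comparison-based I/O-model.
\end{theorem}

The proof does not rely on any earlier result about shallow cuttings, not even on
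their existence. Its geometric content is three short lemmas
(Lemmas~\ref{lem:pairs}--\ref{lem:grid}), and the rest is a count of scans.

Optimality refers to the worst case over $k$, since for $k\ge N/10$ one cell is
enough. It is asserted in~\cite{nr26} without a lower-bound argument. We supply
one, which applies to every $k\le (N/B)^{1-\vare}$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:prior} reviews
the earlier constructions and the ideas we borrow. The algorithm is given in
Section~\ref{sec:algo} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:future} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Definitions.}
We work in $(\mathbb{R}\cup\{+\infty\})^3$ and write $p\le q$ if $p_x\le q_x$,
$p_y\le q_y$ and $p_z\le q_z$. A cell is identified with its apex $(x,y,z)$, so a
point $q$ lies in the cell $c$ when $q\le c$. We write
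$P(c)=\{p\in P: p\le c\}$, and call $d(c)=|P(c)|$ the {\em depth} of $c$.

\topic{Covers.}
It is convenient to fix the constants. For an integer $k\ge1$, a {\em $k$-cover}
of $P$ is a set of at most $50N/k+1$ cells, each of depth at most $8k$, such that
every point of depth at most $k$ lies in one of them. For $k\ge N$, the whole
space alone is a $k$-cover. The conflict lists of any $k$-cover have total size
at most $8k\cdot 50N/k+N=O(N)$.

Covering the points of depth at most $k$ implies the third property of a shallow
cutting. Indeed, if $q$ dominates at most $k$ points of $P$, then
$q-(\eta,\eta,\eta)$ has depth at most $k$ for every $\eta>0$, and a finite union
of cells is closed. Hence, for $k\le N$, a $k$-cover is a $k$-level shallow
cutting.

\section{Overview of previous construction algorithms}\label{sec:prior}
This section serves for comparison and credit. The proofs do not depend on it.

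\subsection{Constructions based on patching}
At SODA'14, Afshani and Tsakalidis~\cite{at14} gave a deterministic
$O(N\log N)$-time construction in internal memory. They sweep a plane downwards
and maintain a staircase on it, whose inner and outer corners have depth
$\Theta(k)$. When a corner becomes too shallow, a {\em patching} procedure
rebuilds a part of the staircase, and the new outer corners become cells. A faster
word-RAM variant is due to Afshani, Chan, and Tsakalidis~\cite{act14}. At
SODA'23, Nekrich and Rahul~\cite{nr23} showed how to drive the sweep by a priority
queue and $O(N/k)$ dominance selection queries.

The I/O-efficient algorithm of~\cite{nr26}, the only one we know of, takes this
sweep and its size bound as given. It runs the sweep for a decreasing sequence of
levels. It equips each cell of the previous level with a recursive structure for
selection and reporting, shows that every query of the sweep can be answered
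inside one such cell, and finds that cell with a persistent B-tree. Small values
of $k$ are handled inside the memory.

We keep from~\cite{nr26} the use of a hierarchy and the treatment of small $k$.
Grids of quantiles also appear there, within the supporting structures. The
downward order of our greedy rule, and the two corners of our candidates, are
modelled on~\cite{at14}. The difference is that all our candidates are generated
in advance, each inside a known cell of the previous level. Thus there is nothing
to patch, no selection query to answer and no cell to locate.

\subsection{Other related ideas}
Chan and Tsakalidis~\cite{ct15} construct shallow cuttings for halfspaces by
refining each cell of a coarser cutting and then reducing the total size, so that
constant factors do not accumulate. We follow the same plan. Bounds on the number
of pairs that share a small range are known from random sampling
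arguments~\cite{cs89}; see, for example, the ``$k$-good pairs'' in~\cite{adep}.
Our direct proof for orthants orients a pair by the majority of its three
coordinates, as in Schnyder's work on planar graphs~\cite{s89}. Choosing a maximal
family of ranges and bounding its size by double counting is familiar from the
$\vare$-net constructions in~\cite{pr08,hkss14}.

\section{Our algorithm for constructing $k$-level shallow cuttings}\label{sec:algo}
The algorithm has five pieces. The first three turn a coarse cover into a finer
one. The fourth repeats this step in the I/O-model, and the last one deals with
small $k$.

\subsection{1st piece: Few pairs share a shallow cell.}

\begin{lemma}\label{lem:pairs}
At most $6tN$ ordered pairs of points of $P$ lie together in some cell of depth
at most $t$.
\end{lemma}
\begin{proof}
In every pair, one point $p$ is at least as large as the other point $p'$ on two
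of the three axes. There are $2\cdot3\cdot N$ ways to choose the position of $p$
in the pair, the two axes, and $p$ itself. Say the axes are $x$ and $y$, so that
$p'$ belongs to $S=\{s\in P: s_x\le p_x,\ s_y\le p_y\}$. A cell containing $p$
and $p'$ contains every $s\in S$ with $s_z\le p'_z$. Hence $p'$ is one of the $t$
points of $S$ with the smallest $z$-coordinates.
\end{proof}

\subsection{2nd piece: Greedy pruning.}
A {\em candidate} is a pair $(a,c)$ of points with $a\le c$, $a_z=c_z$ and
$d(c)\le 8k$, such that for both $j=x$ and $j=y$,
\begin{equation}\label{eq:margin}
c_j=+\infty\quad\text{or}\quad
\text{at least $k$ points $p\in P(c)$ have $p_j>a_j$.}
\end{equation}
We call $a$ the {\em core} and $c$ the {\em cell} of the candidate. A set of
candidates is {\em pruned} as follows.
\begin{quote}
Go through the candidates in non-increasing order of $z$-coordinate. Keep a
candidate if and only if its core does not lie in the cell of a candidate kept
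earlier.
\end{quote}

\begin{lemma}\label{lem:prune}
Pruning any set of $m$ candidates keeps at most $50N/k+1$ of them, and each of the
$m$ cores lies in a kept cell. Pruning takes $O(m\log m)$ steps on a RAM.
\end{lemma}
\begin{proof}
The core of a kept candidate lies in its own cell, and that of a discarded
candidate lies in a cell kept earlier.

For the size bound, let $D$ be a fixed set of $k$ dummy elements. Give each kept
candidate $(a,c)$ a set $X$ of size $k$: if $c_x=+\infty$ let $X=D$, and otherwise
let $X$ consist of $k$ points $p\in P(c)$ with $p_x>a_x$. Define $Y$ in the same
way for the $y$-axis. We claim that the products $X\times Y$ are pairwise
disjoint.

Let $(a,c)$ be kept before $(a',c')$, and let $X,Y$ and $X',Y'$ be their sets. We
have $a'\not\le c$ and $a'_z\le c_z$, so by symmetry we may assume $a'_x>c_x$.
Then $c_x$ is finite, and $X$ consists of points with $x$-coordinate at most
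$c_x$. The set $X'$ either is $D$ or consists of points with $x$-coordinate larger
than $a'_x$. So $X\cap X'=\emptyset$, which proves the claim.

Every product has $k^2$ pairs. By Lemma~\ref{lem:pairs} with $t=8k$, the products
together contain at most $48kN$ pairs without a dummy, and there are only
$2kN+k^2$ pairs with a dummy. Hence there are at most $50N/k+1$ products.

When a core $a$ is tested, all kept cells have $z$-coordinate at least $a_z$. So
it suffices to find the largest $c_y$ among the kept cells with $c_x\ge a_x$, as
in the classical algorithm for maxima~\cite{klp75}. Store the kept cells in a
balanced binary search tree ordered by $x$, in which every node records the
largest $y$-coordinate in its subtree. A test or an insertion then takes
$O(\log m)$ steps.
\end{proof}

The size bound does not depend on $m$. We can therefore generate candidates
generously.

\subsection{3rd piece: Candidates from grids.}
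Let $e$ be a cell. On each axis, {\em mark} the coordinate of $e$ and the
coordinate of every $k$-th point of $P(e)$ in sorted order. The {\em grid} of $e$
consists of the points whose three coordinates are marked. Any point $q\le e$ can
be {\em rounded up} to a grid point $\bar q\le e$, by taking as $\bar q_j$ the
smallest mark that is at least $q_j$. On each axis $j$,
\begin{equation}\label{eq:round}
\text{at most $k$ points $p\in P(e)$ have $q_j<p_j\le\bar q_j$.}
\end{equation}

\begin{lemma}\label{lem:grid}
Let $\cE$ be a finite set of cells that covers all points of depth at most $5k$.
Collect, for every $e\in\cE$, all candidates $(a,c)$ with $a$ and $c$ in the grid
of $e$, and prune the whole collection. Then the kept cells form a $k$-cover of
$P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prune}, it suffices to show that every point $q$ with
$d(q)\le k$ satisfies $q\le a$ for some collected candidate $(a,c)$.

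Starting from $q$, increase the $x$-coordinate until the depth has grown by
exactly $2k$; if this never happens, set it to $+\infty$. (By general position,
the depth grows in steps of one.) From there, do the same with the $y$-coordinate.
We reach a point $w\ge q$ with $w_z=q_z$ and $d(w)\le5k$. Hence $q\le w\le e$ for
some $e\in\cE$. Let $a=\bar q$ and $c=\bar w$ in the grid of $e$. Then
$q\le a\le c\le e$ and $a_z=c_z$.

Since $P(c)\subseteq P(e)$, applying~\eqref{eq:round} to $w$ on the three axes
gives $d(c)\le 5k+3k=8k$. Now let $j\in\{x,y\}$ and suppose that $c_j$ is finite.
Then $w_j$ is finite, so $P(w)\subseteq P(c)$ contains $2k$ points with $p_j>q_j$.
By~\eqref{eq:round}, at least $k$ of them have $p_j>a_j$. Thus~\eqref{eq:margin}
holds, and $(a,c)$ is a candidate.
\end{proof}

\subsection{4th piece: Hierarchy of covers.}
Let $f=\max\{5,\lfloor (M/B)^{1/10}\rfloor\}$. One {\em stage} of the algorithm
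lowers the level by the factor $f$. In this subsection, a cover is always stored
with three copies of each conflict list, sorted by $x$, by $y$ and by $z$.

\begin{lemma}\label{lem:stage}
Let $k\le N$ and $m=\sqrt{M/B}\cdot N/k$. Given an $fk$-cover of $P$, a $k$-cover
can be constructed in $O(N/B+m\log m)$ I/Os.
\end{lemma}
\begin{proof}
As $f\ge5$, we can apply Lemma~\ref{lem:grid} with the given cover as $\cE$. There
are $O(N/k)$ grids, each with at most $g=8f+1$ marks per axis. A grid has at most
$g^3=O(M/B)$ points, and at most $g^5=O(\sqrt{M/B})$ pairs of points with equal
$z$-coordinate. Over all grids, there are $O(m)$ points and $O(m)$ such pairs. We
proceed in three steps.
\begin{enumerate}
\item {\em Count.} For each $e\in\cE$, read off the marks from the sorted copies
of $P(e)$. Then tabulate the depths of the grid points. One scan of $P(e)$ handles
$\Theta(M/B)$ grid points, with a counter for each, so $O(1)$ scans suffice.

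\item {\em Prune.} Test each of the $O(m)$ pairs $(a,c)$ for being a candidate.
This takes $O(1)$ table lookups, because the number of points $p\in P(c)$ with
$p_x>a_x$ is $d(c)-d(a_x,c_y,c_z)$, and similarly for $y$. Prune the candidates,
and flag each kept cell in the table it came from.

\item {\em Distribute.} For each $e\in\cE$, scan each sorted copy of $P(e)$ and
append every point to the lists of those flagged cells of $e$ that contain it. The
new lists come out sorted. One scan handles $\Theta(M/B)$ cells, with an output
block for each, so again $O(1)$ scans suffice.
\end{enumerate}
The old and the new conflict lists have total size $O(N)$. Hence Steps~1 and~3
take $O(N/B)$ I/Os, plus $O(1)$ I/Os per grid point for table entries and
partially filled blocks. Step~2 takes $O(m\log m)$ RAM steps. We run it directly
on the disk and pay $O(1)$ I/Os for every step.
\end{proof}

\begin{lemma}\label{lem:large}
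For $k=\Omega(M)$, a $k$-cover of $P$ can be constructed in $O(\srt(N))$ I/Os.
\end{lemma}
\begin{proof}
Let $r\ge0$ be the smallest integer with $f^rk\ge N$. The whole space is an
$f^rk$-cover, and we obtain its lists by sorting $P$ three times. Apply
Lemma~\ref{lem:stage} to construct an $f^ik$-cover for $i=r-1,\ldots,0$.

Since $k=\Omega(B)$ and $\log f=\Omega(\log (M/B))$, we have
$r=O(\log_{M/B}(N/B))$. So the terms $O(N/B)$ add up to $O(\srt(N))$. Since
$k=\Omega(M)$, the value of $m$ for the $f^ik$-cover is
\[
m_i=\sqrt{M/B}\cdot\frac{N}{f^ik}
   =O\left(\frac1{f^i}\cdot\frac{N/B}{\sqrt{M/B}}\right).
\]
These values decrease geometrically, and $\sqrt{M/B}=\Omega(\log(M/B))$. Therefore
\[
\sum_{i=0}^{r-1}m_i\log m_i
 =O\left(\frac NB\cdot\frac{\log(N/B)}{\sqrt{M/B}}\right)=O(\srt(N)).\qedhere
\]
\end{proof}

\subsection{Final piece: Small values of $k$.}
Let $K=\lceil\delta M\rceil$ for a sufficiently small constant $\delta>0$.
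Lemma~\ref{lem:large} settles the case $k\ge K$.

\begin{lemma}\label{lem:small}
For $k<K$, a $k$-level shallow cutting of $P$ and its conflict lists can be
constructed in $O(\srt(N))$ I/Os.
\end{lemma}
\begin{proof}
Construct a $K$-cover $\cE$ by Lemma~\ref{lem:large}. For each $e\in\cE$, load
$P(e)$ into the memory. Compute a $k$-cover of $P(e)$ by Lemma~\ref{lem:grid},
starting from the whole space as the only cell. As computation is free, we can
enumerate the candidates one at a time in non-increasing order of $z$ and store
only the kept ones. This needs $O(K)$ words, which fit in the memory because $K>1$
implies $K\le2\delta M$. For each kept cell $c$, output the cell $c\cap e$ and its
conflict list, which consists of the at most $8k$ points of $P(e)$ in $c$.

A point $q$ of depth at most $k$ lies in some $e\in\cE$. Its depth with respect to
$P(e)$ is also at most $k$, so it lies in one of the cells $c\cap e$. The number
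of output cells is at most $\sum_{e\in\cE}(50|P(e)|/k+1)=O(N/k)$. We read
$O(N/K+1)=O(N/B)$ lists of total size $O(N)$ and write $O(N)$ words consecutively,
which takes $O(N/B)$ I/Os.
\end{proof}

Lemmas~\ref{lem:large} and~\ref{lem:small} prove the upper bound in
Theorem~\ref{thm:main}.

\section{Optimality of the construction cost}\label{sec:lower}
A {\em comparison-based} algorithm can only move, copy and compare coordinates. In
particular, every finite coordinate of an output cell is a copy of an input
coordinate. Our algorithm is of this kind. As usual, we assume that no input point
is split between two blocks. The proof below uses the standard adversary for
sorting~\cite{av88,akl93}.

\begin{lemma}\label{lem:lower}
Fix $\vare>0$. Let $N/B$ be sufficiently large and $1\le k\le (N/B)^{1-\vare}$.
Every deterministic comparison-based algorithm that constructs a $k$-level shallow
cutting needs $\Omega(\srt(N))$ I/Os in the worst case, even if it does not output
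the conflict lists.
\end{lemma}
\begin{proof}
For a permutation $\pi$ of $\{1,\ldots,N\}$, take the points
$p_i=(\pi(i),-\pi(i),N+i)$. A comparison of two coordinates either has a fixed
outcome or amounts to comparing two values of $\pi$. After each read, the
adversary reveals the order of all values of $\pi$ represented in the memory. It
chooses the answer that leaves the most permutations consistent. If the order
within the block is already known, there are at most
$\binom{M+B}{B}\le(6M/B)^B$ possible answers. Otherwise this is the first read of
an input block, and its $b\le B$ points contribute another factor $b!\le B^b$. So,
if the algorithm stops after $T$ I/Os, at least
\begin{equation}\label{eq:adv}
\frac{N!}{B^N(6M/B)^{BT}}
\end{equation}
permutations remain. They are the linear extensions of a partial order on the
indices. On all of them the algorithm gives the same output, viewed as a list of
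references to input coordinates.

We claim that this partial order has no antichain $A$ of size $20k$. Suppose it
has one. List first the $s$ indices that precede some element of $A$, then $A$,
and then the rest. This gives a linear extension $\pi$ in which $A$ receives the
values $s+1,\ldots,s+20k$, and these values can be permuted freely within $A$. Let
$t=s+10k$. The point $(t+1,-t,2N)$ dominates no input point, so it lies in an
output cell $c$. This cell contains $p_i$ exactly when $-c_y\le\pi(i)\le c_x$.
That interval includes $t$ and $t+1$, and it includes at most $10k$ values of
$\pi$. Therefore $s+1<-c_y<c_x<s+20k$, and so $c_y$ and $c_x$ are copies of
$-\pi(u)$ and $\pi(v)$ for two distinct $u,v\in A$. Now permute $A$ so that $u$
comes first and $v$ last. The same output cell then contains $20k$ points, a
contradiction.

A linear extension is built by repeatedly removing a minimal element, and the
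minimal elements form an antichain. So there are at most $(20k)^N$ linear
extensions. Comparing with~\eqref{eq:adv} and using $N!\ge(N/3)^N$, we get
\[
T\ \ge\ \frac NB\cdot\frac{\log\bigl(N/(60kB)\bigr)}{\log(6M/B)}
 \ =\ \Omega\left(\frac NB\cdot\frac{\log (N/B)}{\log (M/B)}\right).
\]
The points that are never read also form an antichain, so
$T\ge(N-20k)/B=\Omega(N/B)$ as well.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and future work}\label{sec:future}
A greedy choice among grid points is enough to construct shallow cuttings for 3-D
dominance ranges at the cost of sorting. We close with two questions.
\begin{itemize}
\item Our algorithm uses $M$ and $B$ to choose $f$ and $K$. Is there an equally
simple cache-oblivious construction? The need for one was pointed out
in~\cite{ahz10}.
\item The proof of Lemma~\ref{lem:prune} uses the fact that a point outside an
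orthant is separated from it along one of the axes. Is there a comparable pruning
rule for halfspaces in 3-D?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{a08}
P.~Afshani.
\newblock On dominance reporting in 3D.
\newblock In {\em ESA}, pages 41--51, 2008.

\bibitem{aal09}
P.~Afshani, L.~Arge, and K.~D. Larsen.
\newblock Orthogonal range reporting in three and higher dimensions.
\newblock In {\em FOCS}, pages 149--158, 2009.

\bibitem{act14}
P.~Afshani, T.~M. Chan, and K.~Tsakalidis.
\newblock Deterministic rectangle enclosure and offline dominance reporting on the
RAM.
\newblock In {\em ICALP}, pages 77--88, 2014.

\bibitem{ahz10}
P.~Afshani, C.~H. Hamilton, and N.~Zeh.
\newblock A general approach for cache-oblivious range reporting and approximate
range counting.
\newblock {\em Computational Geometry}, 43(8):700--712, 2010.

\bibitem{at14}
P.~Afshani and K.~Tsakalidis.
\newblock Optimal deterministic shallow cuttings for 3D dominance ranges.
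\newblock In {\em SODA}, pages 1389--1398, 2014. Journal version in
{\em Algorithmica}, 80(11), 2018.

\bibitem{av88}
A.~Aggarwal and J.~S. Vitter.
\newblock The input/output complexity of sorting and related problems.
\newblock {\em Communications of the ACM}, 31(9):1116--1127, 1988.

\bibitem{akl93}
L.~Arge, M.~Knudsen, and K.~Larsen.
\newblock A general lower bound on the I/O-complexity of comparison-based
algorithms.
\newblock In {\em WADS}, pages 83--94, 1993.

\bibitem{adep}
B.~Aronov, A.~Donakonda, E.~Ezra, and R.~Pinchasi.
\newblock On pseudo-disk hypergraphs.
\newblock arXiv:1802.08799, 2018.

\bibitem{ct15}
T.~M. Chan and K.~Tsakalidis.
\newblock Optimal deterministic algorithms for 2-d and 3-d shallow cuttings.
\newblock {\em Discrete \& Computational Geometry}, 56(4):866--881, 2016.

\bibitem{cs89}
K.~L. Clarkson and P.~W. Shor.
\newblock Applications of random sampling in computational geometry, II.
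\newblock {\em Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem{hkss14}
S.~Har-Peled, H.~Kaplan, M.~Sharir, and S.~Smorodinsky.
\newblock Epsilon-nets for halfspaces revisited.
\newblock arXiv:1410.3154, 2014.

\bibitem{klp75}
H.~T. Kung, F.~Luccio, and F.~P. Preparata.
\newblock On finding the maxima of a set of vectors.
\newblock {\em Journal of the ACM}, 22(4):469--476, 1975.

\bibitem{nr23}
Y.~Nekrich and S.~Rahul.
\newblock 4D range reporting in the pointer machine model in almost-optimal time.
\newblock In {\em SODA}, pages 1862--1876, 2023.

\bibitem{nr26}
Y.~Nekrich and S.~Rahul.
\newblock Optimal-cost construction of shallow cuttings for 3-D dominance ranges
in the I/O-model.
\newblock In {\em SoCG}, LIPIcs 367, article 81, 2026. arXiv:2603.21337.

\bibitem{pr08}
E.~Pyrga and S.~Ray.
\newblock New existence proofs for $\vare$-nets.
\newblock In {\em SoCG}, pages 199--207, 2008.

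\bibitem{s89}
W.~Schnyder.
\newblock Planar graphs and poset dimension.
\newblock {\em Order}, 5:323--343, 1989.

\end{thebibliography}

\end{document}
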